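\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Interpolation for Rational Scrolls of Every Degree and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We solve the interpolation problem for rational
scrolls. A scroll of given degree and dimension in $\P^N$ meets a collection
of general linear spaces if and only if two explicit inequalities hold. This
determines which genus zero Gromov-Witten invariants of a Grassmannian with
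special Schubert insertions are nonzero.

\tableofcontents

\section{Introduction}

We determine the collections of general linear spaces in $\P^N$ that are met
by a rational scroll of dimension $k$ and degree $d$, for all $k$, $d$ and
$N$. The answer follows from a theorem of Brill-Noether type for general
points of projective space. The ground field is $\C$ throughout.

\head{Motivation.} The {\it interpolation problem} asks whether a family of
varieties in $\P^N$ has a member through as many general points, or meeting as
many general linear spaces, as a count of parameters predicts. For rational
curves it was solved by Sacchiero \cite{Sa} and Ran \cite{R1}. Landesman and
Patel \cite{LP} formulate the problem in higher dimensions, where much less is
known.

For scrolls of dimension at least two, the earlier results concern rational
{\it normal} scrolls. Coskun \cite{Co} treated surfaces and counted the
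solutions. Cavaliere, Rossi and Valla \cite{CRV} and Eisenbud and Popescu
\cite{EP} treated point conditions when $d\ge 2k-1$. Landesman \cite{La}
proved interpolation for all smooth varieties of minimal degree. These results
cover the single degree $d=N+1-k$. To our knowledge the problem has remained
open in higher degree, and we will see that there the parameter count can be
wrong. A different problem, in which entire rulings are prescribed, is studied
in \cite{R2}, \cite{CLV} and \cite{Cao}.

\head{Notation.} Fix $1\le k<N$ and $d\ge1$. Put $n=N+1$ and $c=n-k$, and
write
$$d=qc+s,\qquad 0\le s<c.$$
A {\it scroll} of dimension $k$ and degree $d$ is the union of the
$(k-1)$-planes parametrized by a morphism $\P^1\to G(k,n)$ of Pl\"ucker degree
$d$. Up to automorphisms of $\P^1$, these morphisms depend on
$$D=nd+kc-3$$
parameters. Set
$$
(k',D')=\begin{cases}
\bigl(k+s,\ (c-s)(d+k(q+1))-3\bigr)&\text{if } d\ge c,\\[2pt]
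\bigl(k+d-1,\ (k+d)(c-d)\bigr)&\text{if } d<c.
\end{cases}
$$
A general scroll lies in a variety of dimension $k'$, its {\it envelope},
which depends on at most $D'$ parameters (\S2). We write $x^+=\max(x,0)$.

\head{Results.} We prove the following.

\smallskip
$\bullet$ General linear spaces of codimensions $\alpha_1,\dots,\alpha_m$ in
$\P^N$ are met by a scroll of dimension $k$ and degree $d$ if and only if
$$\sum_i(\alpha_i-k)^+\le D\qquad\text{and}\qquad
\sum_i(\alpha_i-k')^+\le D'$$
(Theorem \ref{main}). Thus the envelope is the only obstruction to
interpolation.

\smallskip
$\bullet$ Non-degenerate scrolls ($d\ge c$) fail to satisfy interpolation
exactly when $s>0$ and $c(k-q-1)\ge k(q+s+2)-3$. In particular, non-degenerate
surface scrolls of every degree satisfy interpolation (Corollary
\ref{exceptions}).

\head{Example:} Threefold scrolls of degree $10$ in $\P^{11}$ have enough
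parameters to pass through $18$ general points. They pass through only $17$
(\S3).

\smallskip
$\bullet$ Given $m$ general points of $\P^{n-1}$, we can modify the trivial
bundle of rank $n$ on $\P^1$ in these directions at $m$ distinct points of our
choice. An ample bundle $E$ of rank $n$ and degree $m\ge3$ arises in this way
if and only if $h^1(\operatorname{End}E)\le m-3$ (Theorem \ref{BN}). This
resembles the Brill-Noether theory of splitting types for covers of $\P^1$
\cite{Lar}, \cite{CJ}. It also applies to unbalanced rational normal scrolls
(Corollary \ref{unbalanced}).

\smallskip
$\bullet$ We find all the nonzero genus zero Gromov-Witten invariants of
$G(k,n)$ whose insertions are special Schubert classes (Corollary \ref{GW}).

\head{The method.} We encode a scroll with $m$ marked points by a square
matrix $P(t)$ of polynomials. The points are the kernels of $P$ at the roots
of $\det P$. The obstruction to moving them is the kernel of an explicit
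linear map $\mu_P$ (\S4). In \S5 we prove that $\mu_P$ has maximal rank by
specializing $P$ to a block triangular matrix. We choose the last column so
that its contribution vanishes at a prescribed set of roots. This separates it
from the contribution of the smaller matrix, which is known by induction.

\section{Preliminaries on Scrolls and Polynomial Matrices}

Here we establish the upper bounds and collect the elementary facts used
later. Let $R_j$ be the space of polynomials in $t$ of degree less than $j$.
It has dimension $j^+$.

\head{Pointed scrolls.} As in \cite{Co} and \cite{La}, we work with the curve
in the Grassmannian. A morphism $\varphi:\P^1\to G(k,n)$ of degree $d$ amounts
to an exact sequence of vector bundles
$$0\to S\to\O^n\to Q\to0$$
with $Q$ of rank $c$ and degree $d$. These morphisms form an irreducible
variety of dimension $D+3$ \cite{St}. Let $Y_m\subset(\P^N)^m$ be the closure
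of the set of $m$-tuples that lie on a scroll of dimension $k$ and degree $d$.

\begin{lemma}\label{upper}
The variety $Y_m$ is irreducible, its projection to any $j$ factors is $Y_j$,
and
$$\dim Y_m\le\min\{Nm,\ D+km,\ D'+k'm\}.$$
\end{lemma}

\noindent{\bf Proof:} The data $(\varphi,t_1,\dots,t_m,v_1,\dots,v_m)$, where
$v_i$ is a point of the plane $\varphi(t_i)$, form an irreducible variety of
dimension $D+3+km$ that dominates $Y_m$. This gives the first two statements.
The group $\mathrm{PGL}_2$ acts with finite stabilizers and does not move the
$v_i$. Hence $\dim Y_m\le D+km$.

The balanced bundle $\O(q)^{c-s}\oplus\O(q+1)^s$ is generated by $n\ge c+1$
general sections, and being balanced is an open condition. So this bundle is
$Q$ for general $\varphi$. The kernel of $\O^n\to\O(q)^{c-s}$ is then a
subbundle of rank $k+s$ containing $S$. We call the variety it sweeps out the
{\it envelope}. If $q\ge1$, the envelope is a scroll of dimension $k'$ and
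degree $q(c-s)$, and the count of parameters for such scrolls is
$$nq(c-s)+(k+s)(c-s)-3=D'.$$
If $q=0$, it is a $k'$-plane, and $k'$-planes depend on $D'$ parameters. In
both cases $\dim Y_m\le D'+k'm$. $\Box$

\smallskip
Obstructions of the same origin appear in \cite[\S1]{CLV} for the problem of
prescribing rulings.

\head{Elementary modifications.} Let $e=(e_1,\dots,e_n)$ be a sequence of
positive integers with sum $m$. Put $\O(e)=\bigoplus_a\O_{\P^1}(e_a)$ and
$$u(e)=h^1(\operatorname{End}\O(e))=\sum_{a,b}(e_a-e_b-1)^+ .$$
A {\it matrix of type $e$} is an $n\times n$ matrix of polynomials whose $a$-th
row has degree at most $e_a$. Equivalently, it is a map $P:\O^n\to\O(e)$. Let
$\cP_e$ be the variety of $(P,t_1,\dots,t_m)$, where $P$ has type $e$ and
$\det P$ has degree $m$ and distinct roots $t_1,\dots,t_m$. It is \'etale over
the space of matrices, hence smooth of dimension $n(m+n)$. Each $P(t_i)$ has
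corank one. Let the column vector $v_i$ and the row vector $\xi_i$ span its
right and left kernels. The $v_i$ define a morphism
$$\mathrm{ev}:\cP_e\to(\P^{n-1})^m.$$

Given distinct $t_i\in\C$ and points $v_i\in\P^{n-1}$, let $E(t,v)\supset\O^n$
be the sheaf of vector valued rational functions that are regular except for
simple poles at the $t_i$, with residues proportional to the $v_i$. It is a
vector bundle of degree $m$. An isomorphism $E(t,v)\cong\O(e)$ restricts on
$\O^n$ to a matrix $P$ with roots $t_i$ and kernels $v_i$. Conversely, such a
matrix extends to an injection $E(t,v)\to\O(e)$, which is an isomorphism
because the degrees agree. Hence $E(t,v)\cong\O(e)$ if and only if $(t,v)$
comes from a point of $\cP_e$.

\begin{lemma}\label{irreducible}
For $g\in H^0(\O(e))$, the vector $P^{-1}g$ is regular at $t_i$ if and only if
$\xi_ig(t_i)=0$. These $m$ conditions on $g$ are independent. The variety
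$\cP_e$ is irreducible.
\end{lemma}

\noindent{\bf Proof:} The image of $P$ lies in the kernel of the surjection
$\O(e)\to\bigoplus\C_{t_i}$ defined by the $\xi_i$. Both have degree zero, so
they are equal. This proves the first statement. It also shows that the kernel
has $n$ sections. Since $h^0(\O(e))=m+n$, the conditions are independent.

Consider the open set of $(t_i,\xi_i)\in(\C\times\P^{n-1})^m$ that impose
independent conditions on $H^0(\O(e))$. Over it the matrices of type $e$ with
$\xi_iP(t_i)=0$ for all $i$ form a vector bundle, and $\cP_e$ is an open subset
of this bundle. $\Box$

\head{Two facts about polynomials.} Write $[g,f]=g'f-gf'$. The first part of
the next lemma is the two variable case of Fr\"oberg's conjecture \cite{Fr}.
The second is classical.

\begin{lemma}\label{polynomials}
1. If the $w_b$ are general polynomials of degrees $\kappa_b\ge0$, then the map
$\bigoplus_bR_{j-\kappa_b}\to R_j$, $(\eta_b)\mapsto\sum\eta_bw_b$, has maximal
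rank.

2. If $f$ and $g$ are general polynomials of degree $p\ge1$, then $[g,f]$ is a
general polynomial of degree $2p-2$.
\end{lemma}

\noindent{\bf Proof:} Specialize each $w_b$ to a monomial of degree at most
$\kappa_b$. The image of the $b$-th summand is then spanned by
$(j-\kappa_b)^+$ consecutive monomials, which we can place anywhere among
$1,t,\dots,t^{j-1}$. We place these blocks so that they are disjoint or cover
everything.

The Wronskian defines a morphism $G(2,p+1)\to\P^{2p-2}$ by sections of the
Pl\"ucker bundle. It is therefore finite, and it is surjective because the
dimensions agree. $\Box$

\head{From points to linear spaces.} The following criterion is known (compare
\cite{CCLMZ}). Its proof uses Rado's theorem \cite{Rado}: the members of a
finite list of subspaces of a vector space have linearly independent
representatives if, for every $j$, any $j$ of them span a space of dimension at
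least $j$.

\begin{lemma}\label{rado}
Let $Y\subset(\P^N)^m$ be closed and irreducible, and let $Y_I$ be its
projection to the factors in $I$. Let $\Lambda_i\subset\P^N$ be general linear
spaces of codimensions $\alpha_i\le N$. Then $\prod\Lambda_i$ meets $Y$ if and
only if $\sum_{i\in I}\alpha_i\le\dim Y_I$ for all $I$. In that case it meets
any dense open subset of $Y$ fixed in advance.
\end{lemma}

\noindent{\bf Proof:} The inequalities are necessary by Kleiman's
transversality theorem. Conversely, let $x$ be a general point of $Y$ and let
$U_i\subset T_x^*Y$ be the image of the cotangent space of the $i$-th factor.
By generic smoothness, $\sum_{i\in I}U_i$ has dimension $\dim Y_I$. By Rado's
theorem we can choose $\alpha_i$ covectors from each $U_i$ so that all of them
together are independent. They define linear spaces whose product meets $Y$
transversely at $x$. All nearby products then meet $Y$ near $x$. $\Box$

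\section{Examples}

\head{Example A. Matrices and scrolls.} Let $P$ be a general matrix of type
$(1,1,3,4)$. Its first two rows define a surjection $\O^4\to\O(1)^2$, that is,
a ruling of a quadric surface in $\P^3$. The nine points $v_i$ are killed by
these rows at $t=t_i$, so they lie on the quadric. Here $u(e)=6=m-3$, which
matches the fact that nine general points lie on a unique quadric. Similarly,
the type $(1,2,5)$ has $u(e)=5=m-3$ and corresponds to a rational plane cubic
through eight points.

\head{Example B. A linear envelope.} Conics in $\P^3$ have $D=8$, so the
parameter count allows four points. The envelope is the plane of the conic,
with $k'=2$ and $D'=3$. It allows only three.

\head{Example C. A non-linear envelope.} Let $k=3$, $d=10$ and $N=11$. Then
$D=144$, and each point imposes $8$ conditions. We expect finitely many
scrolls through $18$ general points. However, $Q=\O(1)^8\oplus\O(2)$, so the
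envelope is a fourfold scroll of degree $8$. It depends on $D'=125$
parameters, and $18$ points impose $126$ conditions on it. Hence there are no
solutions.

\section{Tangent Space Calculations}

We now compute the corank of the differential of $\mathrm{ev}$. Let $\Theta_e$
be the space of $n\times n$ matrices $\theta$ with
$\theta_{ab}\in R_{e_a-e_b-1}$. It has dimension $u(e)$. For a matrix $P$ of
type $e$ and $a\ne b$, let $W_{ab}$ be the determinant obtained from $P$ by
replacing the $a$-th row with the derivative of the $b$-th row. The $2\times2$
minors formed from the $b$-th row and its derivative have degree at most
$2e_b-2$, so
$$\deg W_{ab}\le m-e_a+e_b-2.$$
We thus have a linear map
$$\mu_P:\Theta_e\to R_{m-3},\qquad
\mu_P(\theta)=\sum_{a\ne b}\theta_{ab}W_{ab}.$$
When $\det P\ne0$, Cramer's rule gives
$\mu_P(\theta)=\det P\cdot\tr(P'P^{-1}\theta)$. Maps of this kind are familiar
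from isomonodromic deformations, where they measure the failure of a
filtration to deform (see \cite{BHH}).

\begin{proposition}\label{corank}
At every point of $\cP_e$ the cokernel of the differential of $\mathrm{ev}$ has
the same dimension as the kernel of $\mu_P$.
\end{proposition}

\noindent{\bf Proof:} Since $t_i$ is a simple root of $\det P$, the vector
$P'(t_i)v_i$ is not in the image of $P(t_i)$. A variation $\dot P$ therefore
determines $\dot t_i\in\C$ and $\dot v_i\in\C^n/\C v_i$ through the equations
$$\dot P(t_i)v_i+\dot t_iP'(t_i)v_i+P(t_i)\dot v_i=0 .$$
A linear form in the $\dot v_i$ vanishes on the image of the differential if
and only if it is a combination of these equations in which $\dot P$ and the
$\dot t_i$ do not appear. The coefficients of such a combination are row
vectors $\lambda_i$ satisfying
\begin{align}
\sum_i\lambda_i\dot P(t_i)v_i&=0\quad\text{for all $\dot P$ of type $e$},
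\label{first}\\
\lambda_iP'(t_i)v_i&=0\quad\text{for all } i.\label{second}
\end{align}
The form is $\sum\lambda_iP(t_i)\dot v_i$. In view of (\ref{second}), it
determines the $\lambda_i$. So we must find the dimension of the space of
solutions of (\ref{first}) and (\ref{second}).

Put $\Psi=\sum_iv_i\lambda_i/(t-t_i)$. Condition (\ref{first}) says that
$\sum_i\lambda_{ib}t_i^jv_i=0$ for all $b$ and $0\le j\le e_b$. In other
words, the $b$-th column of $\Psi$ is $O(t^{-e_b-2})$ at infinity. The matrix
$\theta=P\Psi$ has no finite poles, so (\ref{first}) implies
$\theta\in\Theta_e$.

Conversely, let $\theta\in\Theta_e$. The $a$-th column of $P^{-1}$ is
$O(t^{-e_a})$, so the $b$-th column of $P^{-1}\theta$ is $O(t^{-e_b-2})$. The
poles of $P^{-1}\theta$ are simple, with residues of the form $v_i\lambda_i$.
Hence $\Psi\mapsto P\Psi$ identifies the solutions of (\ref{first}) with
$\Theta_e$.

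Finally, $\lambda_iP'(t_i)v_i$ is the residue at $t_i$ of
$\tr(P'\Psi)=\mu_P(\theta)/\det P$. Since $\deg\mu_P(\theta)<m$, all these
residues vanish if and only if $\mu_P(\theta)=0$. $\Box$

\section{Degenerations to Triangular Matrices}

The aim of this section is the following theorem, on which all our results
rest.

\begin{theorem}\label{maxrank}
For every sequence $e$ of positive integers and a general matrix $P$ of type
$e$, the map $\mu_P$ has maximal rank.
\end{theorem}

\head{The last column.} Let $\bar e=(e_1,\dots,e_r)$ be a sequence of positive
integers with sum $\bar m$, and let $y\ge3$. We will specialize a matrix of
type $(\bar e,y)$ to
\begin{equation}\label{block}
P=\begin{pmatrix}A&g\\0&f\end{pmatrix},
\end{equation}
where $A$ has type $\bar e$, $g\in H^0(\O(\bar e))$ and $\deg f=y$. Put
$\gamma=A^{-1}g$ and let $A_b$ be the $b$-th row of $A$. Since
$g'=A'\gamma+A\gamma'$,
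\begin{equation}\label{lastrow}
W_{r+1,b}=\det\begin{pmatrix}A&g\\A_b'&g_b'\end{pmatrix}
=\det A\cdot(A\gamma')_b .
\end{equation}
Put $\delta_b=(y-e_b-1)^+$ and define
$$\nu:\bigoplus_{b=1}^rR_{\delta_b}\to\C(t),\qquad
\nu(\theta)=\sum_b\theta_b\,(A\gamma')_b .$$

For $1\le p\le\bar m$, let $\cQ_p$ be the variety of
$(A,t_1,\dots,t_{\bar m},g)$ such that $(A,t_1,\dots,t_{\bar m})\in\cP_{\bar e}$
and $\gamma$ is regular at $t_i$ for all $i>p$. By Lemma \ref{irreducible} it
is a vector bundle over $\cP_{\bar e}$ and is irreducible. On $\cQ_p$ the
polynomial $\det A\cdot\nu(\theta)$ lies in $R_{\bar m+y-3}$ and vanishes at
$t_i$ for $i>p$. Hence $\nu$ takes values in
$$T=\pi^{-1}R_{y+p-3},\qquad\text{where }\pi=\prod_{i\le p}(t-t_i).$$

\begin{proposition}\label{column}
Put $p^*=\sum_b\min(e_b,\delta_b+1)$. Suppose that
\begin{equation}\label{hypothesis}
p\le p^*\qquad\text{or}\qquad\sum_b(\delta_b-e_b)^+\le y-3 .
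\end{equation}
Then at a general point of $\cQ_p$ the map $\nu$ has rank
$\min(\sum_b\delta_b,\ y+p-3)$.
\end{proposition}

\noindent{\bf Proof:} It suffices to exhibit one such point.

\head{Case I: $p\le r$.} Choose distinct $t_1,\dots,t_p$. Let $\psi$ be a
general $r\times r$ matrix with $\deg\psi_{bj}\le e_b-1$ for $j\le p$ and
$\deg\psi_{bj}\le e_b$ for $j>p$. Take
$$A=\psi\cdot\operatorname{diag}(t-t_1,\dots,t-t_p,1,\dots,1),\qquad
\gamma=\Bigl(\frac1{t-t_1},\dots,\frac1{t-t_p},0,\dots,0\Bigr)^{T}.$$
The determinant of $A$ has $\bar m$ distinct roots, since this is already so
for a general diagonal $\psi$. With $g=A\gamma$ we obtain a point of $\cQ_p$.
We have
$$\pi\cdot(A\gamma')_b=-\sum_{j\le p}\psi_{bj}\,\frac{\pi}{t-t_j}.$$
The polynomials $\pi/(t-t_j)$ form a basis of $R_p$. So the right hand sides
are independent general polynomials of degrees $e_b+p-2$, and Lemma
\ref{polynomials} applies.

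\head{Case II: $p>r$.} Write $p=\sum_b p_b$, where
\begin{align*}
1\le p_b&\le\min(e_b,\delta_b+1)&&\text{if }p\le p^*,\\
\min(e_b,\delta_b+1)\le p_b&\le e_b&&\text{if }p>p^*.
\end{align*}
Divide the indices into $L=\{b:p_b\le\delta_b\}$ and
$H=\{j:p_j>\delta_j\}$.

Choose general polynomials $f_b,z_b$ of degree $p_b$ and $h_b$ of degree
$e_b-p_b$. Let $B$ be the matrix with diagonal entries $f_b$, entries
$\epsilon\beta_{bj}$ for $b\in L$ and $j\in H$, and zeros elsewhere. Here
$\epsilon$ and the $\beta_{bj}$ are constants. Take
$$A=\operatorname{diag}(h_1,\dots,h_r)\,B,\qquad g_b=h_bz_b .$$
Then $\det A=\prod h_bf_b$, and
$$\gamma_j=\frac{z_j}{f_j}\quad(j\in H),\qquad
\gamma_b=\frac1{f_b}\Bigl(z_b-\epsilon\sum_{j\in H}\beta_{bj}\gamma_j\Bigr)
\quad(b\in L).$$
Listing the roots of $\prod f_b$ first, we obtain a point of $\cQ_p$.
Differentiation gives $\nu=\nu_0+\epsilon\nu_1$, where
$$\nu_0(\theta)=\sum_{b=1}^r\frac{\theta_bw_b}{f_b},\qquad
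\nu_1(\theta)=\sum_{j\in H}\sum_{b\in L}
\beta_{bj}\frac{\theta_bh_bf_b'}{f_b}\cdot\frac{z_j}{f_j},\qquad
w_b=h_b[z_b,f_b].$$
Both maps take values in $T$. The polynomial $w_b$ is prime to $f_b$. By Lemma
\ref{polynomials} it is a general polynomial of degree $e_b+p_b-2$.

\head{The kernel of $\nu_0$.} If $\nu_0(\theta)=0$, then $f_b$ divides
$\theta_b$ for every $b$. So $\theta_j=0$ for $j\in H$, and
$\theta_b=f_b\eta_b$ for $b\in L$. This identifies $K=\ker\nu_0$ with the
kernel of
$$\bigoplus_{b\in L}R_{\delta_b-p_b}\to R_{y-3},\qquad
(\eta_b)\mapsto\sum_{b\in L}\eta_bw_b .$$
This map depends only on the choices made for $b\in L$, and it has maximal
rank by Lemma \ref{polynomials}.

If $K=0$, we take $\epsilon=0$ and are done. This always happens when $p>p^*$.
Indeed, in that case $p_b=e_b$ for $b\in L$, and (\ref{hypothesis}) gives
$\sum_L(\delta_b-p_b)\le y-3$. We may therefore assume that $p\le p^*$ and
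$K\ne0$. Then
\begin{equation}\label{kernel}
\dim K=\sum_{b\in L}(\delta_b-p_b)-(y-3),\qquad
p_j=\delta_j+1\ \text{ for all }j\in H.
\end{equation}

\head{The first order term.} For $j\in H$ define a linear form on $T$ by
$$\chi_j(F)=\sum_{f_j(\tau)=0}\frac{\operatorname{Res}_\tau F}{w_j(\tau)} .$$
We have $\chi_j(\nu_0(\theta))=\sum_\tau\theta_j(\tau)/f_j'(\tau)=0$, because
$\deg\theta_j\le p_j-2$. On the other hand, $w_j=-h_jz_jf_j'$ at the roots of
$f_j$. So for $\theta\in K$,
\begin{equation}\label{sum}
\chi_j(\nu_1(\theta))=-\sum_{f_j(\tau)=0}
\frac{G_j(\tau)}{h_j(\tau)f_j'(\tau)^2},\qquad
G_j=\sum_{b\in L}\beta_{bj}\eta_bh_bf_b' .
\end{equation}

Fix a nonzero $\theta\in K$. We claim that (\ref{sum}) is nonzero for a general
choice of the $\beta_{bj}$, $f_j$ and $h_j$. Some $\eta_b$ is nonzero, so
$G_j\ne0$ for general $\beta_{bj}$. This settles the case $p_j=1$. If
$p_j\ge2$, let two roots $\tau_1,\tau_2$ of $f_j$ come together at a general
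point. The two corresponding terms have double poles along $\tau_1=\tau_2$ with
the same nonzero leading coefficient. The other terms remain finite. The claim
follows.

We now choose the data for the indices $j\in H$ one at a time. By the claim,
each new form $\chi_j\nu_1$ can be made nonzero on the common kernel in $K$ of
the previous ones, unless that kernel is zero. So the map
$K\to T/\operatorname{im}\nu_0$ induced by $\nu_1$ has rank at least
$\min(|H|,\dim K)$. For general $\epsilon$, the rank of $\nu_0+\epsilon\nu_1$
is at least the rank of $\nu_0$ plus the rank of this induced map. Using
(\ref{kernel}), we conclude that
$$\rk\nu\ge\sum_b\delta_b-\dim K+\min(|H|,\dim K)
=\min\Bigl(y+p-3,\ \sum_b\delta_b\Bigr).\qquad\Box$$

The induction needs two numerical facts.

\begin{lemma}\label{numerical}
Suppose that $e_b\le y$ for all $b$. Put $\bar u=u(\bar e)$,
$\rho=\min(\bar u,(\bar m-3)^+)$ and $p=\bar m-\rho$.

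1. Condition (\ref{hypothesis}) holds.

2. If $\rho<\bar u$, then $\sum_b\delta_b\ge y$.
\end{lemma}

\noindent{\bf Proof:} For the first part, suppose that
$\sum(\delta_b-e_b)^+\ge y-2$. We must show that $p\le p^*$. Let
$J=\{b:\delta_b>e_b\}$. For $b\in J$ we have
$1\le\delta_b-e_b=y-2e_b-1\le y-3$. Hence $y\ge4$ and $|J|\ge2$.

Let $a$ be an index with $e_a>\delta_a+1$. Since $\delta_a+1\ge y-e_a$, we have
$1\le e_a-\delta_a-1\le2e_a-y$. Therefore
\begin{align*}
\sum_{b\in J}(e_a-e_b-1)
&=\frac{|J|}2(2e_a-y-1)+\frac12\sum_{b\in J}(y-2e_b-1)\\
&\ge(2e_a-y-1)+\frac{y-2}2\ \ge\ e_a-\delta_a-1 .
\end{align*}
Summing over all such $a$ gives $\bar u\ge\bar m-p^*$. Moreover, $p^*\ge r$,
and if $r=2$, then $J=\{1,2\}$ and $p^*=\bar m$. So $p^*\ge\min(3,\bar m)$.
Since $p=\max(\bar m-\bar u,\ \min(3,\bar m))$, we obtain $p\le p^*$.

For the second part, suppose that $\sum\delta_b<y$. The function
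$\Phi(x)=\sum_b(x-e_b-1)^+$ is convex, with $\Phi(0)=0$ and $\Phi(y)<y$. So
$\Phi(e_a)\le e_a-1$ for every $a$, and
$\bar u=\sum_a\Phi(e_a)\le\bar m-r$. If $r\ge3$, this gives $\rho=\bar u$. If
$r=2$, then $\bar u=(|e_1-e_2|-1)^+\le(\bar m-3)^+$, and if $r=1$, then
$\bar u=0$. In every case $\rho=\bar u$. $\Box$

\head{Proof of Theorem \ref{maxrank}:} We use induction on $n$. Order $e$ so
that $y=e_n$ is its largest entry. If $n=1$ or $y\le2$, then $\Theta_e=0$.
Otherwise write $e=(\bar e,y)$ and define $\rho$ and $p$ as in Lemma
\ref{numerical}. Note that $u(e)=\bar u+\sum\delta_b$.

Take a general point of $\cQ_p$. By induction the image of $\mu_A$ has
dimension $\rho$. Its elements have degree less than $\bar m$, so they are
determined by their values at the roots of $\det A$. Hence they are determined
by their values at some $\rho$ of these roots. Since $\cP_{\bar e}$ is
irreducible and contains every ordering of the roots, at its general point the
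last $\rho$ roots $t_{p+1},\dots,t_{\bar m}$ have this property.

Choose $f$ of degree $y$, nonzero at every $t_i$, and let $P$ be the matrix
(\ref{block}). The last column of any $\theta\in\Theta_e$ is zero. Let
$\bar\theta\in\Theta_{\bar e}$ be its upper left block and let $\theta_n$ be
its last row. By (\ref{lastrow}),
$$\mu_P(\theta)=f\cdot\mu_A(\bar\theta)+\det A\cdot\nu(\theta_n).$$
The second term vanishes at $t_{p+1},\dots,t_{\bar m}$. The first vanishes at
these points only if it is zero. So the ranks add. By Proposition \ref{column}
and the first part of Lemma \ref{numerical},
$$\rk\mu_P=\rho+\min\Bigl(\sum\delta_b,\ y+p-3\Bigr)
=\min\Bigl(\rho+\sum\delta_b,\ m-3\Bigr).$$
If $\rho=\bar u$, this equals $\min(u(e),m-3)$. If $\rho<\bar u$, then
$\rho\ge\bar m-3$, and $\sum\delta_b\ge y$ by the second part of Lemma
\ref{numerical}. The rank is then $m-3$. In both cases it is maximal, and the
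theorem follows by semicontinuity. $\Box$

\section{Consequences for Interpolation}

We first determine the splitting types that general points can produce, and
then pass to scrolls.

\begin{theorem}\label{BN}
Let $e$ be a sequence of $n$ positive integers with sum $m\ge3$. The set $Z_e$
of $v\in(\P^{n-1})^m$ such that $E(t,v)\cong\O(e)$ for some distinct
$t_1,\dots,t_m$ is irreducible of codimension $(u(e)-m+3)^+$.

In particular, for general $v$ the locus
$$\{t\in M_{0,m}:E(t,v)\cong\O(e)\}$$
is non-empty if and only if $u(e)\le m-3$. In that case it has pure dimension
$m-3-u(e)$.
\end{theorem}

\noindent{\bf Proof:} The set $Z_e$ is the image of the irreducible variety
$\cP_e$. By generic smoothness and Proposition \ref{corank}, its codimension is
$\dim\ker\mu_P$ for general $P$. By Theorem \ref{maxrank} this is
$(u(e)-m+3)^+$.

The pairs $(t,v)$ with $E(t,v)\cong\O(e)$ form a locally closed set $\Sigma$,
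which is the image of $\cP_e$. The fibers of $\cP_e\to\Sigma$ are free orbits
of $\operatorname{Aut}\O(e)$, a group of dimension $n^2+u(e)$. So $\Sigma$ is
irreducible of dimension $nm-u(e)$. If it dominates $(\P^{n-1})^m$, its general
fiber has pure dimension $m-u(e)$. Passing to $M_{0,m}$ lowers this by three.
$\Box$

\head{Remark:} If the $v_i$ span $\P^{n-1}$, no other splitting types occur.
Indeed, a nonzero map $E(t,v)\to\O$ would be a constant linear form vanishing
on every $v_i$.

\begin{theorem}\label{main}
For all $k$, $d$, $N$ and $m$,
$$\dim Y_m=\min\{Nm,\ D+km,\ D'+k'm\}.$$
General linear spaces of codimensions $\alpha_1,\dots,\alpha_m\le N$ in $\P^N$
are met by a scroll of dimension $k$ and degree $d$ if and only if
\begin{equation}\label{two}
\sum_i(\alpha_i-k)^+\le D\qquad\text{and}\qquad\sum_i(\alpha_i-k')^+\le D'.
\end{equation}
In that case we can take $\varphi$ in any dense open set of morphisms fixed in
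advance, and the incidences can be taken to occur at distinct points of $\P^1$.
\end{theorem}

\noindent{\bf Proof:} By Lemma \ref{upper}, the first statement requires only a
lower bound for $\dim Y_m$.

\head{Case I: $d\ge c$.} Here $q\ge1$. Put $m_0=d+k(q+1)$, so that
\begin{equation}\label{DD}
D'=(c-s)m_0-3,\qquad D=D'+s(m_0+k).
\end{equation}
Suppose first that $m\ge d+kq$. Let $e$ consist of $c-s$ entries equal to $q$,
then $s$ entries equal to $q+1$, and finally $k$ integers that have sum $m-d$
and differ by at most one. The last $k$ entries are at least $q$, and $m\ge3$.

The first $c$ rows of a general matrix of type $e$ define a surjection
$\O^n\to\O(q)^{c-s}\oplus\O(q+1)^s$. They kill $v_i$ at $t_i$, so the
corresponding scroll contains all the $v_i$. Hence $Z_e\subset Y_m$.

The only pairs that contribute to $u(e)$ consist of one of the last $k$ entries
and one of the first $c$. The last $k$ entries differ by at most one, so
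$\sum(e_a-j)^+=(m-d-kj)^+$ for every integer $j$, where the sum is over these
entries. Therefore
$$u(e)=(c-s)(m-m_0)^++s(m-m_0-k)^+ .$$
Using (\ref{DD}) and $m\ge3$, we find
$$(u(e)-m+3)^+=\max\{0,\ (c-s-1)m-D',\ (c-1)m-D\}.$$
Since $c-s-1=N-k'$ and $c-1=N-k$, Theorem \ref{BN} shows that $Z_e$ has the
required dimension.

For $m=d+kq$ we have $u(e)=0$, so $Y_m=(\P^N)^m$. By projection the same holds
for all smaller $m$.

\head{Case II: $d<c$.} Let $Y_m^0\subset(\P^{k'})^m$ be the analogue of $Y_m$
for scrolls in a fixed $\P^{k'}$, where $k'=k+d-1$. The count of parameters for
these scrolls is $D_0=(k+d)d+kd-3=D-D'$. We have
$$\dim Y_m^0=\min\{k'm,\ D_0+km\}.$$
For $d\ge2$ this is Case I with $q=1$ and $s=0$. For $d=1$ it holds because the
scroll is all of $\P^{k'}$.

Since $D_0\ge(k+d)(d-1)$, we have $Y^0_{k+d}=(\P^{k'})^{k+d}$. It follows that
$Y_m=(\P^N)^m$ for $m\le k+d$. It also follows that for $m\ge k+d$ a general
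member of $Y_m^0$ spans $\P^{k'}$. Letting $\P^{k'}$ vary in $\P^N$, we obtain
$\dim Y_m\ge D'+\dim Y_m^0$, as required.

\head{Linear spaces.} By Lemmas \ref{upper} and \ref{rado}, the product of the
linear spaces meets $Y_m$ if and only if
$$\sum_{i\in I}(\alpha_i-k)\le D\qquad\text{and}\qquad
\sum_{i\in I}(\alpha_i-k')\le D'$$
for all $I$. This is equivalent to (\ref{two}). The tuples that come from
distinct $t_i$ and from a given dense open set of morphisms contain a dense
open subset of $Y_m$. By Lemma \ref{rado} the product meets this subset as
well. $\Box$

\smallskip
We say that the scrolls {\it satisfy interpolation} if the first inequality in
(\ref{two}) is sufficient on its own. This is strong interpolation in the
terminology of \cite{LP}.

\begin{corollary}\label{exceptions}
Let $d\ge c$. Scrolls of dimension $k$ and degree $d$ in $\P^N$ fail to satisfy
interpolation if and only if
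$$s>0\qquad\text{and}\qquad c(k-q-1)\ge k(q+s+2)-3 .$$
In particular, they satisfy interpolation if $k\le2$, if $N-k\le3$, if $N\le9$,
or if $d\ge(k-1)c$.
\end{corollary}

\noindent{\bf Proof:} If $\dim Y_m=\min\{Nm,D+km\}$ for all $m$, interpolation
holds by Lemma \ref{rado}. If $\dim Y_m$ is smaller for some $m$, it fails for
any codimensions $k\le\alpha_i\le N$ with sum $\min\{Nm,D+km\}$.

By (\ref{DD}), we have $D'+k'm<D+km$ if and only if $s>0$ and $m\le m_0+k-1$.
The inequality $D'+k'm<Nm$ persists when $m$ increases, so it suffices to test
it at $m=m_0+k-1$. There it reads $(c-s-1)(k-1)\ge m_0-2$, which is the stated
inequality.

When $q,s\ge1$, the stated inequality implies $q\le k-2$ and
$(k-2)(c-4)\ge5$. Hence $k\ge3$, $c\ge5$ and $k+c\ge11$. This gives the last
assertion. $\Box$

\head{Unbalanced scrolls.} Other splitting types give information about the
rational normal scrolls $S(l_1,\dots,l_k)$. We use the Gale transform, which
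Eisenbud and Popescu applied to scrolls through general points in
\cite[\S4]{EP}.

\begin{corollary}\label{unbalanced}
Let $l_1,\dots,l_k$ be non-negative integers with sum $d\ge2$, and let
$m\ge d+2k$. Then $m$ general points of $\P^{d+k-1}$ lie on a rational normal
scroll $S(l_1,\dots,l_k)$ if and only if
$$m(d-1)\le d^2+2kd-3-u(l),\qquad\text{where }u(l)=\sum_{a,b}(l_a-l_b-1)^+.$$
\end{corollary}

\noindent{\bf Proof:} Such a scroll is given by a basis of $H^0(\O(l))$, up to
automorphisms of $\O(l)$ and of $\P^1$. So these scrolls depend on at most
$(d+k)^2-(k^2+u(l))-3$ parameters. They have codimension $d-1$, and the
inequality is therefore necessary.

Conversely, let $e$ consist of $m-d-2k$ entries equal to $1$ and the entries
$l_a+2$. Its sum is $m$ and $u(e)=(m-d-2k)d+u(l)$. The inequality says that
$u(e)\le m-3$. By Theorem \ref{BN}, for general $v_1,\dots,v_m\in\C^{m-d-k}$
there are $t_i$ with $E=E(t,v)\cong\O(e)$.

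The sections of $E$ vanishing twice at infinity are the sums
$\sum x_iv_i/(t-t_i)$ with $\sum x_iv_i=0$. Thus
$$H^0(\O(l))=H^0(E(-2))=\Bigl\{x\in\C^m:\sum x_iv_i=0\Bigr\}.$$
This is a general subspace of $\C^m$ of dimension $d+k$. The coordinates $x_i$,
viewed as linear forms on it, are therefore $m$ general points of
$\P^{d+k-1}$. The form $x_i$ vanishes on the sections that vanish at $t_i$. So
it lies on the ruling over $t_i$ of the scroll defined by $\O(l)$. $\Box$

\smallskip
For $k=2$ the inequality always holds at $m=d+4$. Hence rational normal surface
scrolls of every type pass through the expected number of general points.

\section{The Gromov-Witten Invariants of $G(k,n)$}

It remains to translate Theorem \ref{main} into Gromov-Witten theory, as is
done for counts of surface scrolls in \cite[\S9]{Co}. For $1\le j\le c$, the
special Schubert class $\sigma_j$ is the class of the $(k-1)$-planes that meet
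a linear space of codimension $k+j-1$ in $\P^N$. The genus zero invariant
$\langle\sigma_{j_1},\dots,\sigma_{j_m}\rangle_d$ vanishes for dimension
reasons unless $\sum(j_i-1)=D$. When this equality holds, it is the number of
degree $d$ maps from an $m$-pointed $\P^1$, up to isomorphism, that send the
marked points to general translates of the Schubert varieties
\cite[Lemma 14]{FP}. The marked points are distinct and are allowed to vary.
Theorem \ref{main} now gives the following.

\begin{corollary}\label{GW}
Let $d\ge1$ and $\sum_i(j_i-1)=D$. The invariant
$\langle\sigma_{j_1},\dots,\sigma_{j_m}\rangle_d$ of $G(k,n)$ is nonzero if and
only if
\begin{align*}
\sum_i(j_i-s-1)^+&\le(c-s)(d+k(q+1))-3&&\text{when }d\ge c,\\
\sum_i(j_i-d)^+&\le(k+d)(c-d)&&\text{when }d<c.
\end{align*}
\end{corollary}

For instance, Example C says that $\langle\sigma_9^{18}\rangle_{10}=0$ on
$G(3,12)$, where the exponent indicates repeated insertions.

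The table below compares the expected number $\lfloor D/(N-k)\rfloor$ of
general points on a scroll with the actual number. In the fourth row the two
agree, but interpolation still fails. The parameter count allows $18$ points
and a line, and the envelope does not.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$(k,d,N)$&$D$&$(k',D')$&expected&actual&interpolation\\ \hline
$(2,3,4)$&18&$(2,18)$&9&9&yes\\ \hline
$(2,4,4)$&23&$(3,13)$&11&11&yes\\ \hline
$(2,5,5)$&35&$(3,24)$&11&11&yes\\ \hline
$(4,8,10)$&113&$(5,93)$&18&18&no\\ \hline
$(3,10,11)$&144&$(4,125)$&18&17&no\\ \hline
$(4,35,20)$&800&$(5,749)$&50&49&no\\ \hline
\end{tabular}
\end{center}

\end{document}
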